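\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}
\title[Weighted Hodge theory on K\"{a}hler manifolds]{Weighted Hodge theory on complete K\"{a}hler manifolds with real holomorphic vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a complete K\"{a}hler manifold and $f$ a function with real
holomorphic gradient. We develop the $L^{2}$ Hodge theory of the measure
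$e^{-f}dv$ in all degrees, with no hypothesis on the curvature of $M$ or on
the size of the Hessian of $f$. If $f$ is proper, the weighted Hodge numbers
are those of the critical set, shifted by the index. If $f$ is also bounded
below and the Betti numbers are finite, every de Rham class has a unique
weighted harmonic representative. The weighted Hodge Laplacian is Fredholm as
soon as $|\nabla f|$ is bounded away from zero at infinity. In particular, the
Hodge theorem holds on every complete shrinking gradient K\"{a}hler-Ricci soliton.
\end{abstract}

\maketitle

Throughout, $(M,g,J)$ is a connected complete K\"{a}hler manifold of complex
dimension $m$, and $f$ is a smooth real function whose gradient is real
holomorphic. Equivalently, $X:=J\nabla f$ is a Killing field. Let $d_{f}^{\ast}$
be the adjoint of $d$ for the measure $e^{-f}dv$, let
$\Delta_{f}=dd_{f}^{\ast}+d_{f}^{\ast}d$, and put
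\begin{equation*}
\cH_{f}^{k}:=\Big\{ \eta\in\Omega^{k}(M;\mathbb{C}):\ \Delta_{f}\eta=0,\
\int_{M}|\eta|^{2}e^{-f}<\infty\Big\}.
\end{equation*}
Munteanu and Wang \cite{MW} showed that these $f$ are exactly the weights for
which $\Delta_{f}=\Delta+\cL_{\nabla f}$ preserves the type of forms. Hence
$\cH_{f}^{k}=\bigoplus_{p+q=k}\cH_{f}^{p,q}$. They used this in degree one to
prove that, for proper $f$, an $f$-harmonic function of finite weighted energy
is constant. When $f$ has an isolated minimum they obtained vanishing theorems
for harmonic maps and holomorphic forms, which restrict $\pi_{1}(M)$ and
$b_{1}(M)$ for compact $M$, and they asked about the higher Betti numbers.
Their arguments need no curvature bound on $M$. This matters for the main
examples, the gradient K\"{a}hler-Ricci solitons.

Our purpose is to show that the weighted Hodge theory of $M$ can be carried out
in the same generality in every degree. Recall from Frankel \cite{F} that each
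component $F$ of the critical set $Z$ of $f$ is a totally geodesic complex
submanifold, and that $\Hess f$ is a nondegenerate Hermitian form on its normal
bundle. Write $2\lambda_{F}$ for the Morse index of $F$. For compact $M$,
Frankel proved that $b_{k}(M)=\sum_{F}b_{k-2\lambda_{F}}(F)$. Our first result
is an $L^{2}$ version of this formula. We call $f$ proper if preimages of
compact intervals are compact.

\begin{theorem}
\label{numbers}Let $M$ be a complete K\"{a}hler manifold and let $\nabla f$ be
real holomorphic. Then $\dim\cH_{sf}^{p,q}$ is the same for all $s>0$, and
\begin{equation}
\dim\cH_{f}^{p,q}\ \geq\sum_{F\text{ compact}}
h^{p-\lambda_{F},\,q-\lambda_{F}}(F). \label{frankel}
\end{equation}
If $f$ is proper, then equality holds.
\end{theorem}

Both sides may be infinite. Equality does require some hypothesis. For a
complete rotationally symmetric metric of finite area on $\mathbb{C}$, the
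potential $f$ of the rotation is bounded and has one critical point, while both
$\cH_{f}^{0}$ and $\cH_{f}^{2}$ are nonzero.

By completeness the forms in $\cH_{f}^{k}$ are closed. The second result
compares them with de Rham cohomology.

\begin{theorem}
\label{hodge}Let $M$ be a complete K\"{a}hler manifold and let $\nabla f$ be
real holomorphic, with $f$ proper and bounded below. Then the natural map
\begin{equation*}
\cH_{f}^{k}\longrightarrow H^{k}(M;\mathbb{C})
\end{equation*}
is injective for every $k$. It is an isomorphism if and only if
$b_{k}(M)<\infty$. In all cases $\cH_{f}^{k}$ maps onto
$H^{k}(\{f<c\};\mathbb{C})$ for every regular value $c$.
\end{theorem}

Injectivity for $k=1$ is the Liouville theorem of \cite{MW} for these weights.
The assumption on $\nabla f$ cannot be dropped, even for $k=0$, since a slowly
growing proper weight on the hyperbolic plane has infinite weighted volume.

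The two theorems hold even if $0$ lies in the essential spectrum of
$\Delta_{f}$. The third result excludes this under a condition on the first
derivative of $f$ alone.

\begin{theorem}
\label{spectrum}Let $M$ be a complete noncompact K\"{a}hler manifold, let
$\nabla f$ be real holomorphic, and assume that
$\kappa:=\liminf_{x\rightarrow\infty}|\nabla f|(x)>0$. Then $\Delta_{f}$ is
Fredholm on forms of every degree, and equality holds in (\ref{frankel}). If
$f$ is also proper, then
\begin{equation*}
\inf\sigma_{\mathrm{ess}}(\Delta_{f})\geq c(m)\,\kappa^{2},
\end{equation*}
where $c(m)>0$ depends only on $m$. In particular, the spectrum is discrete if
$f$ is proper and $|\nabla f|\rightarrow\infty$.
\end{theorem}

Let us compare these statements with earlier work. The problem of recovering
de Rham cohomology from a weighted Laplacian was studied by Bueler \cite{Bu}.
Ahmed and Stroock \cite{AS} proved a Hodge theorem under bounds on the
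curvature and on two derivatives of the weight. Dai and Yan \cite{DY} treated
$\Delta_{sf}$ for large $s$, assuming bounded geometry, $\kappa>0$, and
$|\Hess f|\leq C|\nabla f|^{2}$ at infinity. Mazzeo, Pelayo and Ratiu \cite{MPR}
extended Frankel's criterion for an action to be Hamiltonian to complete
manifolds, under a closed range condition in degree one. For shrinking gradient
Ricci solitons of real dimension $n$, He \cite{H} recently identified weighted
$L^{2}$ cohomology with de Rham cohomology, provided that
$|\mathrm{Ric}|\leq f/(5n)$ outside a compact set. The theorems in
\cite{AS, DY, H} are Riemannian, and each needs control of curvature or of
$\Hess f$. In the K\"{a}hler case we obtain the following.

\begin{corollary}
\label{shrinker}On every complete shrinking gradient K\"{a}hler-Ricci soliton
$(M,g,f)$, the operator $\Delta_{f}$ has discrete spectrum on forms of all
degrees. The unreduced weighted $L^{2}$ cohomology in degree $k$ is isomorphic to
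\begin{equation*}
H^{k}(M;\mathbb{C})\cong\bigoplus_{p+q=k}\cH_{f}^{p,q},\qquad\text{and}\qquad
\dim\cH_{f}^{p,q}=\sum_{F}h^{p-\lambda_{F},\,q-\lambda_{F}}(F).
\end{equation*}
\end{corollary}

The assertions on the spectrum and on unreduced cohomology use the scalar
curvature bound of Li and Zhang \cite{LZ}.

Inequality (\ref{frankel}) assumes nothing at infinity, and it has content
already in degree zero. It gives the following sharpening of the result of
\cite{MW} on fundamental groups. For compact $M$ this is classical Morse theory.

\begin{corollary}
\label{minimum}Let $M$ be a complete K\"{a}hler manifold and let $\nabla f$ be
real holomorphic. Suppose that $f$ has a local minimum along a compact
component $F$ of $Z$. Then $\int_{M}e^{-sf}<\infty$ for all $s>0$, and
$\pi_{1}(F)\rightarrow\pi_{1}(M)$ is onto. In particular, $M$ is simply
connected if $f$ has an isolated local minimum.
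\end{corollary}

The proofs start from the two deformations of $d$ introduced by Witten
\cite{W1}, one by a function and one by a Killing field. On a K\"{a}hler
manifold they are related through the Lefschetz operators. This algebra is
known, and it was used on compact manifolds by Witten \cite{W2} and by Mathai
and Wu \cite{MaW}. What we exploit is that the intertwining operator is
parallel, hence bounded, and that the Killing deformation has bounded closed
cut-off forms $\varphi(f+\omega/s)$, where $\omega$ is the K\"{a}hler form. This
yields estimates for the harmonic projection that depend only on $m$
(Proposition \ref{proj}). They replace the spectral gap in Theorems
\ref{numbers} and \ref{hodge}. For Theorem \ref{spectrum} we change the
K\"{a}hler potential by a bounded function, so as to reach a metric with a gap,
and we follow the spectrum along the way.

\section{The weighted Laplacian and the Killing field}

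This section contains the estimates for the harmonic projection. Our
conventions are $\omega(u,v)=g(Ju,v)$ and $d^{c}=i(\bar{\partial}-\partial)$, so
that
\begin{equation*}
\iota_{X}\omega=-df,\qquad d^{c}f=X^{\flat}.
\end{equation*}
Let $L=\omega\wedge\cdot$ and $\Lambda=L^{\ast}$. The K\"{a}hler identity reads
$[d,\Lambda]=(d^{c})^{\ast}$. Unless stated otherwise, $C$ is a constant
depending only on $m$.

In Sections 1--3, norms and adjoints refer to the unweighted space $L^{2}$ of
complex forms of all degrees. For $s>0$ put
\begin{equation*}
d_{s}=e^{-sf/2}\,d\,e^{sf/2},\qquad d_{s}^{c}=e^{-sf/2}\,d^{c}\,e^{sf/2},\qquad
H_{s}=d_{s}d_{s}^{\ast}+d_{s}^{\ast}d_{s}.
\end{equation*}
Multiplication by $e^{-sf/2}$ is a unitary equivalence from $\Delta_{sf}$ to
$H_{s}$. Thus $H_{s}$ preserves types, and its $L^{2}$ kernel is
$\cK_{s}=\bigoplus\cK_{s}^{p,q}$, where $\cK_{s}^{p,q}=e^{-sf/2}\cH_{sf}^{p,q}$.
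Let $P_{s}$ be the orthogonal projection onto $\cK_{s}$. Define
\begin{equation*}
Q_{s}=d_{s}+(d_{s}^{c})^{\ast},\qquad D_{s}=d+s\,\iota_{X},\qquad
B=e^{-L/2}e^{\Lambda},
\end{equation*}
and let $\sigma$ act on $(p,q)$-forms by $(-1)^{q}$. The bundle maps $B$ and
$B^{-1}$ have norm at most $C$.

\begin{lemma}
\label{algebra}We have
\begin{equation*}
Q_{s}=B^{-1}D_{s}B,\qquad\sigma Q_{s}\sigma=iQ_{s}^{\ast},\qquad
Q_{s}Q_{s}^{\ast}+Q_{s}^{\ast}Q_{s}=2H_{s}.
\end{equation*}
An $L^{2}$ form $\eta$ lies in $\cK_{s}$ if and only if
$Q_{s}\eta=Q_{s}^{\ast}\eta=0$, and in that case $\cL_{X}\eta=0$.
\end{lemma}

\begin{proof}
Since $[L,\iota_{X}]=df\wedge\cdot$, we have
$e^{L/2}D_{s}e^{-L/2}=d_{s}+s\iota_{X}$. The operator $\Lambda$ commutes with
$(d^{c})^{\ast}$ and with $\iota_{X}$, and
$[df\wedge\cdot,\Lambda]=[(d^{c})^{\ast},f]=-\iota_{X}$. Therefore
\begin{equation*}
e^{-\Lambda}(d_{s}+s\iota_{X})e^{\Lambda}
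=d_{s}+(d^{c})^{\ast}+\tfrac{s}{2}\iota_{X}=Q_{s}.
\end{equation*}
The second identity follows from $\sigma d_{s}\sigma=id_{s}^{c}$. The same
relation shows that
$d_{s}^{c}(d_{s}^{c})^{\ast}+(d_{s}^{c})^{\ast}d_{s}^{c}=\sigma H_{s}\sigma=H_{s}$.
As $d_{s}$ and $d_{s}^{c}$ anticommute, we get the third identity.

If $\eta\in\cK_{s}$ and $\chi$ is a cut-off function, integration by parts gives
\begin{equation*}
\|Q_{s}(\chi\eta)\|^{2}+\|Q_{s}^{\ast}(\chi\eta)\|^{2}
=\|[Q_{s},\chi]\eta\|^{2}+\|[Q_{s}^{\ast},\chi]\eta\|^{2}
\leq C\sup|\nabla\chi|^{2}\,\|\eta\|^{2}.
\end{equation*}
By completeness, $Q_{s}\eta=Q_{s}^{\ast}\eta=0$. The converse is clear. Finally,
$Q_{s}^{2}=B^{-1}D_{s}^{2}B=s\cL_{X}$.
\end{proof}

Let $\T$ be the closure of the flow of $X$ in the isometry group of $M$. It
preserves $J$ and $f$, and it is either a torus or a copy of $\mathbb{R}$ acting
properly. In the second case a small ball has infinitely many disjoint
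translates, so $\cK_{s}=0$ by Lemma \ref{algebra}. Also all orbits are
unbounded, so $Z$ is empty and $f$ is not proper. Theorems \ref{numbers} and
\ref{hodge} are then trivial or vacuous. \emph{Until the end of Section 3 we
assume that $\T$ is a torus.} We write $\cC$ for the space of smooth, compactly
supported, $\T$-invariant forms.

For a real function $a$, a two-form $\beta$ and a smooth $\varphi$, put
$\varphi(a+\beta)=\sum_{j\leq m}\varphi^{(j)}(a)\beta^{j}/j!$. Since $D_{s}$ is
an odd derivation, this form is $D_{s}$-closed whenever $a+\beta$ is. Now
$D_{s}(f+\omega/s)=0$. Hence the bundle map
\begin{equation*}
\Phi_{s}\alpha:=B^{-1}\big(\varphi(f+\omega/s)\wedge B\alpha\big)
\end{equation*}
commutes with $Q_{s}$. With
$b(\varphi):=\max_{1\leq j\leq m}\sup|\varphi^{(j)}|$, it satisfies
\begin{equation}
\|\Phi_{s}-\varphi(f)\|\leq C\,b(\varphi)/s\qquad\text{for }s\geq1.
\label{Phi}
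\end{equation}

\begin{proposition}
\label{proj}The map $s\mapsto P_{s}$ is smooth in the operator norm on
$(0,\infty)$, and
\begin{equation}
\|P_{s}^{\prime}\|\leq C/s. \label{dP}
\end{equation}
For $s\geq1$ and bounded real $\varphi$,
\begin{equation}
\|[\varphi(f),P_{s}]\|\leq C\,b(\varphi)/s. \label{comm}
\end{equation}
Moreover, for $s\geq1$ the projection $P_{s}$ preserves the domain of
multiplication by $f$, and $\|[f,P_{s}]\|\leq C/s$.
\end{proposition}

\begin{proof}
Let $\cZ_{s}$ be the space of $L^{2}$ forms with $Q_{s}\alpha=0$ in the sense of
distributions. Such forms are $\T$-invariant. Let $\cB_{s}\subset\cZ_{s}$ be the
closure of $Q_{s}\cC$. By averaging test forms over $\T$, we see that a form in
$\cZ_{s}$ is orthogonal to $\cB_{s}$ exactly when $Q_{s}^{\ast}$ annihilates it.
Thus
\begin{equation}
\cZ_{s}=\cK_{s}\oplus\cB_{s} \label{kodaira}
\end{equation}
orthogonally. It is therefore enough to prove (\ref{dP}) and (\ref{comm}) for
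the orthogonal projection $\Pi_{s}$ onto either $\cZ_{s}$ or $\cB_{s}$.

Let $\deg$ be the degree operator and $Y=\frac{1}{2}B^{-1}\deg B$. From
$t^{\deg/2}D_{ts}\,t^{-\deg/2}=t^{1/2}D_{s}$ we get
\begin{equation*}
\cZ_{ts}=t^{-Y}\cZ_{s},\qquad\cB_{ts}=t^{-Y}\cB_{s}.
\end{equation*}
If $G_{t}$ is the restriction of $t^{-Y}$ to the range of $\Pi_{s}$, then
$\Pi_{ts}=G_{t}(G_{t}^{\ast}G_{t})^{-1}G_{t}^{\ast}$. This is smooth in $t$, and
differentiation at $t=1$ gives
\begin{equation*}
s\,\Pi_{s}^{\prime}=-(1-\Pi_{s})Y\Pi_{s}-\Pi_{s}Y^{\ast}(1-\Pi_{s}).
\end{equation*}
Since $\|Y\|\leq C$, we obtain (\ref{dP}).

For (\ref{comm}) we may assume $b(\varphi)<\infty$. Then $\Phi_{s}$ is bounded,
commutes with $Q_{s}$ and preserves $\cC$. So $(1-\Pi_{s})\Phi_{s}\Pi_{s}=0$,
and (\ref{Phi}) gives $\|(1-\Pi_{s})\varphi(f)\Pi_{s}\|\leq Cb(\varphi)/s$. This
inequality and its adjoint prove (\ref{comm}). For the last statement, take
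$\varphi(t)=R\arctan(t/R)$ and let $R\rightarrow\infty$.
\end{proof}

\section{Harmonic forms and the critical set}

Here we prove Theorem \ref{numbers} and Corollary \ref{minimum}. For a union $A$
of compact components of $Z$, put
$n^{p,q}(A)=\sum_{F\subset A}h^{p-\lambda_{F},q-\lambda_{F}}(F)$. If $A$ is
compact, then $\sum_{p,q}n^{p,q}(A)=\dim H^{\ast}(A)$. In the present notation
the theorem reads as follows.

\begin{theorem}
\label{numbers_proof}The dimension of $\cK_{s}^{p,q}$ does not depend on $s>0$.
It is at least $n^{p,q}(A)$ for every finite union $A$ of compact components of
$Z$. If $f$ is proper, it equals $n^{p,q}(Z)$.
\end{theorem}

We need two lemmas. The first produces harmonic forms from a Gaussian Thom form
like that of Mathai and Quillen \cite{MQ}. In the absence of a spectral gap, a
form of small energy need not be close to $\cK_{s}$. The point is that our model
is exactly $Q_{s}$-closed, and is close to a form that is exactly
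$Q_{s}^{\ast}$-closed.

\begin{lemma}
\label{model}Let $A$ be a finite union of compact components of $Z$, and let $U$
be a neighborhood of $A$. For large $s$ there is a subspace
$V_{s}^{p,q}\subset\cK_{s}^{p,q}$ of dimension $n^{p,q}(A)$ with the following
property. Each $\eta\in V_{s}^{p,q}$ equals $P_{s}\tau$ for a $(p,q)$-form
$\tau\in\cC$ supported in $U$, and
\begin{equation*}
\|\eta-\tau\|\leq C_{1}s^{-1/2}\|\tau\|,
\end{equation*}
where $C_{1}$ does not depend on $s$ or $\eta$.
\end{lemma}

\begin{proof}
Forms attached to different components will have disjoint supports, so we may
assume that $A=F$ is connected. Let $\lambda=\lambda_{F}$, and let
$\pi:N\rightarrow F$ be the normal bundle, of complex rank $r$. The exponential
map identifies a neighborhood of the zero section $\T$-equivariantly with a
neighborhood of $F$ in $U$. Under this identification $X$ is the vertical field
$v\mapsto JSv$, where $S=\Hess f|_{N}$.

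Let $N=N_{+}\oplus N_{-}$ be the splitting by the sign of $S$. Write
$\omega_{\pm}$ for the K\"{a}hler forms of the fibers, and let $\epsilon=\pm1$ on
$N_{\pm}$. Using the normal connection to take vertical parts, define an
invariant one-form and an invariant function by
\begin{equation*}
\theta_{v}(w)=-\tfrac{1}{4}\langle J\epsilon v,w^{\mathrm{vert}}\rangle,\qquad
\varrho(v)=\tfrac{1}{4}\langle\epsilon Sv,v\rangle.
\end{equation*}
Then $\varrho$ is positive definite on the fibers and $\theta(X)=-\varrho$. So
$d\theta-s\varrho=D_{s}\theta$ is $D_{s}$-closed. At points of $F$ we have
$d\theta=\frac{1}{2}(\omega_{-}-\omega_{+})$.

Let $\alpha$ be a harmonic $(p-\lambda,q-\lambda)$-form on $F$, and let $B_{F}$
be the operator $B$ of the K\"{a}hler manifold $F$. Then $B_{F}\alpha$ is
harmonic, so $\pi^{\ast}B_{F}\alpha$ is $D_{s}$-closed. Fix
$\chi\in C_{c}^{\infty}(\mathbb{R})$, with small support and equal to $1$ near
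$0$, and set
\begin{equation*}
\tilde{\tau}=B^{-1}\Big(\chi(\varrho-d\theta/s)\wedge e^{d\theta-s\varrho}
\wedge\pi^{\ast}B_{F}\alpha\Big).
\end{equation*}
Then $\tilde{\tau}\in\cC$ and $Q_{s}\tilde{\tau}=0$. Let $\tau$ be its component
of type $(p,q)$.

The form $e^{s\varrho}\tilde{\tau}$ is bounded uniformly for $s\geq1$, and near
$F$ it is independent of $s$. We compute it on $F$. The operator $B$ is
multiplicative for orthogonal complex splittings. On a complex line with area
form $\omega_{0}$ we have $B1=e^{-\omega_{0}/2}$ and
$B\omega_{0}=e^{\omega_{0}/2}$. Hence
\begin{equation*}
\tilde{\tau}=\alpha\wedge\omega_{-}^{\lambda}/\lambda!\qquad
\text{at points of }F,
\end{equation*}
and this has type $(p,q)$ and norm $|\alpha|$. Gaussian integration over the
fibers gives, for large $s$,
\begin{equation*}
\|\tilde{\tau}\|^{2}\geq C_{2}^{-1}s^{-r}\|\alpha\|^{2},\qquad
\|\tilde{\tau}-\tau\|^{2}\leq C_{2}s^{-r-1}\|\alpha\|^{2}.
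\end{equation*}
Here $C_{2}$ is independent of $s$, and also of $\alpha$, which ranges over a
finite dimensional space.

By (\ref{kodaira}), $\tilde{\tau}-P_{s}\tilde{\tau}$ is the projection of
$\tilde{\tau}$ to $\cB_{s}$. By Lemma \ref{algebra},
$Q_{s}^{\ast}\sigma\tilde{\tau}=0$, so $\sigma\tilde{\tau}$ is orthogonal to
$\cB_{s}$. Therefore
\begin{equation*}
\|\tilde{\tau}-P_{s}\tilde{\tau}\|\leq\|\tilde{\tau}-(-1)^{q}\sigma\tilde{\tau}\|
\leq2\|\tilde{\tau}-\tau\|.
\end{equation*}
It follows that $\|\tau-P_{s}\tau\|\leq3\|\tilde{\tau}-\tau\|\leq C_{1}s^{-1/2}\|\tau\|$.
For large $s$ the linear map $\alpha\mapsto P_{s}\tau$ is thus injective, and we
let $V_{s}^{p,q}$ be its image.
\end{proof}

The second lemma is the usual localization argument, see \cite{BV, W1}.

\begin{lemma}
\label{local}Let $U$ be an invariant open set with $Z\cap U$ compact. Let
$\alpha\in\cC$ be supported in $U$, with $D_{s}\alpha=0$. If the pull-back of
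$\alpha$ to $Z\cap U$, which is a closed form, is exact, then
$\alpha\in D_{s}\cC$.
\end{lemma}

\begin{proof}
Let $d\gamma$ be this pull-back, and let $\pi$ be the projection of an invariant
tubular neighborhood of $Z\cap U$ in $U$. The radial homotopy operator $I$
commutes with $\T$ and anticommutes with $\iota_{X}$. So
$\alpha=D_{s}(I\alpha+\pi^{\ast}\gamma)$ on this neighborhood. After subtracting
$D_{s}$ of an invariant cut-off of $I\alpha+\pi^{\ast}\gamma$, we may assume that
$\alpha$ vanishes near $Z$. Away from $Z$ the $D_{s}$-closed form
$D_{s}X^{\flat}=s|X|^{2}+dX^{\flat}$ is invertible, and
$\alpha=D_{s}\big(X^{\flat}\wedge(D_{s}X^{\flat})^{-1}\wedge\alpha\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{numbers_proof}]
We use Kato's transport \cite{K}. Let $U_{s}$ solve
$U_{s}^{\prime}=[P_{s}^{\prime},P_{s}]U_{s}$ with $U_{1}=1$. Then $U_{s}$ is
unitary and $U_{s}P_{1}=P_{s}U_{s}$. It preserves types because each $P_{s}$
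does. So $\cK_{s}^{p,q}\cong\cK_{1}^{p,q}$, and the lower bound follows from
Lemma \ref{model}.

Now let $f$ be proper. Its critical values then form a closed discrete set, and
all components of $Z$ are compact. Fix a smooth $\varphi_{0}$ that is positive
on $(-1,1)$, vanishes elsewhere, and has $\varphi_{0}(0)=1$. Let $R\geq1$ be such
that $\pm R$ are regular values. Put $\varphi(t)=\varphi_{0}(t/R)$ and
$A=Z\cap\{|f|<R\}$, and consider the operators
\begin{equation*}
T_{s}=P_{1}U_{s}^{\ast}\,\varphi(f)\,U_{s}\quad\text{on }\cK_{1}.
\end{equation*}
They are self-adjoint and preserve types. For $\eta\in\cK_{1}$, the path
$\eta_{s}=U_{s}\eta$ satisfies $\eta_{s}^{\prime}=P_{s}^{\prime}\eta_{s}$, which
is orthogonal to $\cK_{s}$ because $P_{s}P_{s}^{\prime}P_{s}=0$. By Proposition
\ref{proj}, for $s\geq1$,
\begin{equation*}
\Big|\frac{d}{ds}\langle T_{s}\eta,\eta\rangle\Big|
=2\big|\re\langle(1-P_{s})\varphi(f)\eta_{s},P_{s}^{\prime}\eta_{s}\rangle\big|
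\leq\frac{C}{Rs^{2}}\|\eta\|^{2}.
\end{equation*}
Hence $T_{s}$ converges in norm to an operator $T_{\infty}$, and
\begin{equation}
\|T_{\infty}-T_{1}\|\leq C/R. \label{toeplitz}
\end{equation}

We claim that $T_{\infty}$ has rank $n^{p,q}(A)$ on $\cK_{1}^{p,q}$. The function
$\varphi(f)$ has a positive lower bound near $A$. By Lemma \ref{model}, the
quadratic form of $T_{s}$ on $U_{s}^{\ast}V_{s}^{p,q}$ has a positive lower bound
independent of large $s$. So the rank is at least $n^{p,q}(A)$.

For the opposite inequality, let $U=\{|f|<R^{\prime}\}$, with $R^{\prime}>R$
chosen so that $Z\cap U=A$. If $\eta\in\cK_{s}$, then $B\Phi_{s}\eta$ is a
$D_{s}$-closed element of $\cC$ supported in $U$. If its class in $H^{\ast}(A)$
vanishes, then $\Phi_{s}\eta\in Q_{s}\cC$ by Lemma \ref{local}, and so
$P_{s}\Phi_{s}\eta=0$. Thus $P_{s}\Phi_{s}P_{s}$ has rank at most
$\dim H^{\ast}(A)$. By (\ref{Phi}), $T_{\infty}$ is a norm limit of operators
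with this rank bound, so its total rank is at most $\sum_{p,q}n^{p,q}(A)$. The
claim follows.

As $R\rightarrow\infty$, the operator $T_{1}=P_{1}\varphi(f)$ tends strongly to
the identity of $\cK_{1}$. By (\ref{toeplitz}), $T_{\infty}$ is injective on any
given finite dimensional subspace of $\cK_{1}^{p,q}$ once $R$ is large. Hence
$\dim\cK_{1}^{p,q}\leq n^{p,q}(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{minimum}]
Elements of $\cH_{sf}^{0}$ are constants. Since $\lambda_{F}=0$, Theorem
\ref{numbers} shows that $\int_{M}e^{-sf}<\infty$. It also shows that there is
at most one compact component of index zero.

Let $M^{\prime}\rightarrow M$ be the connected covering associated with the
image of $\pi_{1}(F)$. It is complete, and the preimage of $F$ has a component
$F^{\prime}$ that maps diffeomorphically to $F$. By the first paragraph
$M^{\prime}$ has finite weighted volume, so the covering is finite. All
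components of the preimage of $F$ are then compact and of index zero. Hence
$F^{\prime}$ is the only one, and the covering is trivial.
\end{proof}

\section{The Hodge theorem}

We turn to Theorem \ref{hodge}. Assume that $f$ is proper and, after adding a
constant, that $f\geq0$. Put $M_{c}=\{f<c\}$. For $\eta\in\cK_{s}$ let $[\eta]$ be
the de Rham class of the closed form $e^{sf/2}\eta$.

\begin{theorem}
\label{hodge_proof}The map $\eta\mapsto[\eta]$ is injective on $\cK_{1}^{k}$. It
is onto $H^{k}(M;\mathbb{C})$ if and only if $b_{k}(M)<\infty$. For every
regular value $c$, the induced map $\cK_{1}^{k}\rightarrow H^{k}(M_{c};\mathbb{C})$
is onto.
\end{theorem}

The idea is to follow the harmonic representative of a fixed class as $s$
increases, and to compare two bounds for its rate of decay. For $1\leq s\leq t$
define
\begin{equation*}
R_{t,s}:\cK_{s}\rightarrow\cK_{t},\qquad R_{t,s}\eta=P_{t}\big(e^{-(t-s)f/2}\eta\big).
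\end{equation*}
The form $e^{-(t-s)f/2}\eta$ is $d_{t}$-closed and lies in $L^{2}$. By the
Kodaira decomposition it differs from $R_{t,s}\eta$ by an $L^{2}$ limit of forms
$d_{t}\beta$ with $\beta$ compactly supported. After multiplication by
$e^{tf/2}$, this difference is smooth and pairs to zero with all compactly
supported closed forms, so it is exact. Also, multiplication by $e^{-(t-s)f/2}$
is bounded and intertwines $d_{s}$ with $d_{t}$. These two facts give
\begin{equation}
[R_{t,s}\eta]=[\eta],\qquad R_{t,r}R_{r,s}=R_{t,s}\quad(s\leq r\leq t).
\label{semigroup}
\end{equation}
The next lemma is a logarithmic convexity estimate in the manner of Agmon and
Nirenberg \cite{AN}.

\begin{lemma}
\label{convex}Let $0\neq\eta\in\cK_{s}$ and $\xi_{t}=R_{t,s}\eta$. Then
$\xi_{t}\neq0$ for all $t\geq s$, and for $t>s$ the quotient
$E(t)=\langle f\xi_{t},\xi_{t}\rangle/\|\xi_{t}\|^{2}$ satisfies
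\begin{equation}
\big(\log\|\xi_{t}\|^{2}\big)^{\prime}=-E,\qquad E^{\prime}\leq C/t^{2}.
\label{E}
\end{equation}
Moreover, each $R_{t,s}$ has dense range.
\end{lemma}

\begin{proof}
The path $\xi_{t}$ is continuous for $t\geq s$. For $t>s$, Proposition \ref{proj}
shows that it is $C^{1}$ and that $f\xi_{t}$ is locally bounded in $L^{2}$, hence
weakly continuous. Differentiating
$\xi_{t+h}=P_{t+h}(e^{-hf/2}\xi_{t})$ at $h=0^{+}$, we get
\begin{equation}
\xi^{\prime}=P^{\prime}\xi-\tfrac{1}{2}Pf\xi. \label{ode}
\end{equation}
Since $PP^{\prime}\xi=0$, this gives the first formula in (\ref{E}) wherever
$\xi\neq0$. The identity
\begin{equation*}
\langle f\xi_{t},\xi_{t}\rangle-\langle f\xi_{r},\xi_{r}\rangle
=\re\langle f(\xi_{t}+\xi_{r}),\xi_{t}-\xi_{r}\rangle
\end{equation*}
shows that $\langle f\xi,\xi\rangle^{\prime}=2\re\langle f\xi,\xi^{\prime}\rangle$.
Hence
\begin{equation*}
E^{\prime}=\frac{2\re\langle(1-P)f\xi,P^{\prime}\xi\rangle}{\|\xi\|^{2}}
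-\Big(\frac{\|Pf\xi\|^{2}}{\|\xi\|^{2}}-E^{2}\Big).
\end{equation*}
The bracket is nonnegative by the Cauchy-Schwarz inequality. The first term is
at most $C/t^{2}$ in absolute value by Proposition \ref{proj}. So $E$ stays
bounded above as $t$ increases, and $\xi_{t}$ cannot reach zero.

For the last statement we show that $R_{t,s}^{\ast}$ is injective. Let
$0\neq\zeta\in\cK_{t}$, and put
$\zeta_{r}=R_{t,r}^{\ast}\zeta=P_{r}(e^{-(t-r)f/2}\zeta)$ for $s\leq r\leq t$. By
the adjoint of (\ref{semigroup}), this path satisfies (\ref{ode}) for $r<t$ with
the sign of the last term reversed. Its quotient $E$ therefore obeys
$(\log\|\zeta_{r}\|^{2})^{\prime}=E$ and $E^{\prime}\geq-C/r^{2}$. So $E$ stays
bounded above as $r$ decreases, and $\zeta_{s}\neq0$.
\end{proof}

\begin{lemma}
\label{decay}In the situation of Lemma \ref{convex}, suppose that $[\eta]$
restricts to zero on $M_{c}$. Then $c\leq E(r)+C/r$ for all $r>s$. If
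$f\eta\in L^{2}$, the same holds for $r=s$.
\end{lemma}

\begin{proof}
Write $e^{sf/2}\eta=d\beta$ on $M_{c}$. Given $c^{\prime}<c$, choose
$\chi\in C_{c}^{\infty}(M_{c})$ equal to $1$ on $\{f\leq c^{\prime}\}$. The form
$\gamma=e^{sf/2}\eta-d(\chi\beta)$ is supported in $\{f\geq c^{\prime}\}$, and
$\xi_{t}=P_{t}(e^{-tf/2}\gamma)$. Hence
\begin{equation*}
\|\xi_{t}\|^{2}\leq e^{-(t-s)c^{\prime}}\|e^{-sf/2}\gamma\|^{2}.
\end{equation*}
On the other hand, (\ref{E}) gives
$\|\xi_{t}\|^{2}\geq e^{-(t-r)(E(r)+C/r)}\|\xi_{r}\|^{2}$. Let
$t\rightarrow\infty$, and then let $c^{\prime}\rightarrow c$. If $f\eta\in L^{2}$,
then $f\xi_{r}$ stays bounded as $r\rightarrow s$, so $E$ is continuous at $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hodge_proof}]
If $\eta\neq0$ and $[\eta]=0$, then Lemma \ref{decay} applies for every $c$,
which is absurd. This proves injectivity.

Let $c$ be a regular value with $M_{c}$ nonempty, and let $A=Z\cap M_{c}$.
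Choose $c^{\prime}<c$ with $A\subset M_{c^{\prime}}$. Apply Lemma \ref{model}
with $U=M_{c^{\prime}}$, and put $V_{s}=\bigoplus_{p+q=k}V_{s}^{p,q}$. For
$\eta=P_{s}\tau\in V_{s}$, Proposition \ref{proj} gives
\begin{equation*}
\|f\eta\|\leq\|f\tau\|+\|[f,P_{s}]\tau\|\leq(c^{\prime}+C/s)\|\tau\|
\leq(c^{\prime}+o(1))\|\eta\|.
\end{equation*}
For large $s$ we thus have $E(s)+C/s<c$ for every nonzero $\eta\in V_{s}$. By
Lemma \ref{decay}, $V_{s}$ injects into $H^{k}(M_{c};\mathbb{C})$. The negative
normal bundles are complex, hence orientable, so the Morse-Bott inequalities
give
\begin{equation*}
b_{k}(M_{c})\leq\sum_{F\subset A}b_{k-2\lambda_{F}}(F)=\dim V_{s}.
\end{equation*}
Therefore $\cK_{s}^{k}\rightarrow H^{k}(M_{c};\mathbb{C})$ is onto. This map is
continuous and its target is finite dimensional. Since $R_{s,1}$ preserves
degrees and classes and has dense range, $\cK_{1}^{k}$ also maps onto
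$H^{k}(M_{c};\mathbb{C})$.

If $b_{k}(M)<\infty$, then $H^{k}(M)\rightarrow H^{k}(M_{c})$ is injective for
large $c$, so $\cK_{1}^{k}$ maps onto $H^{k}(M;\mathbb{C})$. If
$b_{k}(M)=\infty$, choose linearly independent classes
$z_{j}\in H_{k}(M;\mathbb{C})$. The period of $[\eta]$ over $z_{j}$ is at most
$C_{j}\|\eta\|$ in absolute value, for some $C_{j}>0$. A class with periods
$jC_{j}$ is therefore not in the image.
\end{proof}

\section{The essential spectrum}

In this section we prove Theorem \ref{spectrum} and Corollary \ref{shrinker}.
The group $\T$ is again allowed to be noncompact. On a complete manifold,
$\Delta_{f}$ is essentially self-adjoint on compactly supported smooth forms.
Let $\mu_{1}\leq\mu_{2}\leq\cdots$ be its min-max values on the space of forms of
all degrees. They converge to $\inf\sigma_{\mathrm{ess}}(\Delta_{f})$.
Multiplying $g$ by a constant divides $\Delta_{f}$ and $|\nabla f|^{2}$ by that
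constant. In view of (\ref{frankel}), Theorem \ref{spectrum} is therefore a
consequence of the following.

\begin{theorem}
\label{spectrum_proof}Assume that $K=\{|\nabla f|\leq1\}$ is compact. Then
$\mu_{k}>0$ for $k>\dim H^{\ast}(Z)$. If $f$ is proper, then
$\lim_{k}\mu_{k}\geq c(m)>0$.
\end{theorem}

There are two steps. The first shows that a bounded change of K\"{a}hler
potential changes $1/\mu_{k}$ by a bounded amount, however large its second
derivatives are. The first variation of the eigenvalues on functions within a
K\"{a}hler class was studied in \cite{AJK}, and the min-max formula used below
goes back to Dodziuk \cite{D}.

\begin{lemma}
\label{stable}Let $\psi$ be a smooth real $X$-invariant function such that
$|\psi|\leq\delta$, the function $\langle\nabla f,\nabla\psi\rangle$ is bounded,
and $\omega+dd^{c}\psi\geq\frac{1}{2}\omega$. For $0\leq t\leq1$ put
\begin{equation*}
\omega_{t}=\omega+t\,dd^{c}\psi,\qquad
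f_{t}=f+t\langle\nabla f,\nabla\psi\rangle,
\end{equation*}
and let $\mu_{k}(t)$ be the min-max values for $(\omega_{t},f_{t})$. Then, with
the convention $1/0=\infty$,
\begin{equation*}
\frac{1}{\mu_{k}(0)}\leq\frac{1}{\mu_{k}(1)}+8\delta.
\end{equation*}
\end{lemma}

\begin{proof}
Each $\omega_{t}$ is complete, and $\iota_{X}\omega_{t}=-df_{t}$. So the gradient
of $f_{t}$ for $\omega_{t}$ is the fixed real holomorphic field $-JX$. In this
proof $\|\cdot\|_{t}$ is the weighted norm of $(\omega_{t},f_{t})$. We have
$-2\omega_{t}\leq dd^{c}\psi\leq\omega_{t}/t$. So on any interval $[t_{0},1]$ with
$t_{0}>0$ the norms are uniformly equivalent, and uniformly there
\begin{equation}
\|\alpha\|_{t+h}^{2}=\|\alpha\|_{t}^{2}+h\langle W\alpha,\alpha\rangle_{t}
+O(h^{2})\|\alpha\|_{t}^{2}, \label{expand}
\end{equation}
with a bounded self-adjoint bundle map $W=W(t)$.

Fix $t>0$, and let all operators refer to $(\omega_{t},f_{t})$. We claim that
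\begin{equation}
|\langle W\alpha,\alpha\rangle|\leq4\delta\,\|\alpha\|\,\|\Delta_{f}\alpha\|
\label{W}
\end{equation}
on the domain of $\Delta_{f}$. It suffices to check this for compactly supported
smooth $\alpha$. Let $W_{0}$ be the variation of the inner product caused by
$\dot{g}=2\Hess\psi$ and $\dot{f}=\langle\nabla f,\nabla\psi\rangle$, that is, by
the flow of $\nabla\psi$. Our variation has the same $\dot{f}$, and
$\dot{g}=\Hess\psi+\Hess\psi(J\cdot,J\cdot)$. Hence
$W=\frac{1}{2}(W_{0}+J^{-1}W_{0}J)$, where $J$ acts on $(p,q)$-forms by
$i^{p-q}$. This action is unitary and commutes with $\Delta_{f}$, so it is enough
to prove (\ref{W}) for $W_{0}$.

By diffeomorphism invariance,
$\langle W_{0}\alpha,\alpha\rangle=-2\re\langle\cL_{\nabla\psi}\alpha,\alpha\rangle$.
Cartan's formula and the identity
$\iota_{\nabla\psi}\beta=\psi\,d_{f}^{\ast}\beta-d_{f}^{\ast}(\psi\beta)$ give
\begin{equation*}
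\re\langle\cL_{\nabla\psi}\alpha,\alpha\rangle
=\langle\psi\,d_{f}^{\ast}\alpha,d_{f}^{\ast}\alpha\rangle
-\langle\psi\,d\alpha,d\alpha\rangle
+\re\langle\psi\alpha,(d_{f}^{\ast}d-dd_{f}^{\ast})\alpha\rangle.
\end{equation*}
Now $\|d\alpha\|^{2}+\|d_{f}^{\ast}\alpha\|^{2}\leq\|\alpha\|\|\Delta_{f}\alpha\|$
and $\|(d_{f}^{\ast}d-dd_{f}^{\ast})\alpha\|=\|\Delta_{f}\alpha\|$. This proves
(\ref{W}).

For $t>0$, neither the closed operator $d$ nor the dimension of its reduced
cohomology depends on $t$. The Laplacian is the direct sum of zero on the
harmonic forms and two unitarily equivalent operators, one of which is
$d_{f}^{\ast}d$ on $(\ker d)^{\perp}$. The min-max values of the latter are
\begin{equation*}
\nu_{j}(t)=\inf_{V}\ \sup_{0\neq\alpha\in V}
\frac{\|d\alpha\|_{t}^{2}}{\operatorname{dist}_{t}(\alpha,\ker d)^{2}},
\end{equation*}
where $V$ runs over the $j$-dimensional subspaces of the domain of $d$ that meet
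$\ker d$ trivially. So on $(0,1]$, either $\mu_{k}$ vanishes identically, or
$\mu_{k}=\nu_{j}>0$ for a fixed $j$.

Given $\nu>\nu_{j}(t)$, choose $V\subset(\ker d)^{\perp}$ in the spectral
subspace of $[0,\nu]$ at time $t$. For $\alpha\in V$ we apply (\ref{W}) to both
$\alpha$ and $d\alpha$. Together with (\ref{expand}), this gives
\begin{align*}
\|d\alpha\|_{t+h}^{2}&\leq\big(1+4\delta\nu|h|+O(h^{2})\big)\,\nu\|\alpha\|_{t}^{2},\\
\|\alpha+\zeta\|_{t+h}^{2}&\geq\big(1-4\delta\nu|h|-O(h^{2})\big)\|\alpha\|_{t}^{2}
\qquad\text{for all }\zeta\in\ker d.
\end{align*}
In the second line we used $\langle\alpha,\zeta\rangle_{t}=0$, and we absorbed
the terms of order $h$ that contain $\zeta$ into
$\|\zeta\|_{t}^{2}+O(h^{2})\|\alpha\|_{t}^{2}$. The error terms do not depend on
$V$. Letting $\nu\rightarrow\nu_{j}(t)$, we get
\begin{equation*}
\nu_{j}(t+h)\leq\nu_{j}(t)\big(1+8\delta\nu_{j}(t)|h|+O(h^{2})\big).
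\end{equation*}
Hence $1/\mu_{k}(t)\leq1/\mu_{k}(1)+8\delta$ for all $t>0$. Finally, testing
with compactly supported forms shows that
$\limsup_{t\rightarrow0}\mu_{k}(t)\leq\mu_{k}(0)$.
\end{proof}

The second step supplies the potential. It is built from the Kempf-Ness
functions of the levels of $f$, whose positivity property is a form of
Kiselman's minimum principle \cite{Ki}.

\begin{lemma}
\label{potentials}Assume that $K$ is compact, and let
$U=\{\operatorname{dist}(\cdot,K)>4\}$, with $U=M$ if $K$ is empty. There are
smooth $X$-invariant functions $u_{0},u_{1},u_{2}$ on $U$ such that, with
$v_{a}=\langle\nabla f,\nabla u_{a}\rangle$,
\begin{equation}
-5\leq u_{a}\leq0,\qquad\omega+dd^{c}u_{a}\geq0,\qquad|v_{a}|\leq3, \label{ua}
\end{equation}
and $\sum_{a}v_{a}^{2}\geq\frac{1}{2}$. If $f$ is proper, then after a change on
a compact set the $u_{a}$ extend to smooth invariant functions satisfying
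(\ref{ua}) on all of $M$.
\end{lemma}

\begin{proof}
Suppose that the gradient line through a noncritical point $x$ meets
$\{f=c\}$. Parametrize it as $\gamma(t)$ with $f(\gamma(t))=t$, and put
\begin{equation*}
y_{c}(x)=-\int_{c}^{f(x)}\frac{t-c}{|\nabla f|^{2}(\gamma(t))}\,dt.
\end{equation*}
This is a smooth $X$-invariant function on an open set, and
$\langle\nabla f,\nabla y_{c}\rangle=c-f$. It follows that the closed
$(1,1)$-form $\Theta_{c}=\omega+dd^{c}y_{c}$ satisfies $\iota_{X}\Theta_{c}=0$,
and hence $\iota_{\nabla f}\Theta_{c}=0$. So $\Theta_{c}$ is invariant under the
local holomorphic flow of $\nabla f$. On $\{f=c\}$ it equals
$\omega-|\nabla f|^{-2}df\wedge d^{c}f\geq0$. Therefore $\Theta_{c}\geq0$
wherever it is defined.

Let $x\in U$ and $|c-f(x)|<4$. By completeness, the gradient line from $x$
reaches the level $c$ within length $4$, without meeting $K$. So $y_{c}(x)$ is
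defined and $|y_{c}(x)|\leq\frac{1}{2}(f(x)-c)^{2}$. The function
$c\mapsto|y_{c}(x)|=-y_{c}(x)$ is convex and vanishes only at $c=f(x)$.

Fix a smooth concave function $h$ on $[0,\infty)$ that equals $\min(t,1)$
outside $(\frac{3}{4},\frac{4}{3})$. For $y,y^{\prime}\leq0$, not both zero, put
$\Psi(y,y^{\prime})=y^{\prime}h(y/y^{\prime})$, with $\Psi(y,0)=0$. This function
is smooth and convex, and it equals $\max(y,y^{\prime})$ unless
$\frac{3}{4}<y/y^{\prime}<\frac{4}{3}$. Its partial derivatives $h^{\prime}$ and
$h-th^{\prime}$ are nonnegative. Their sum is at most $1$, since it equals $1$
for small and for large $t$ and has derivative $(1-t)h^{\prime\prime}$.
Consequently, if $\omega+dd^{c}y\geq0$ and $\omega+dd^{c}y^{\prime}\geq0$, then
$\omega+dd^{c}\Psi(y,y^{\prime})\geq0$.

For each integer $j\equiv a\pmod 3$ define
\begin{equation*}
u_{a}=\Psi(y_{j},y_{j+3})\qquad\text{on }U\cap\{j\leq f\leq j+3\}.
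\end{equation*}
Near the level $j$ we have $u_{a}=y_{j}$ from both sides. So $u_{a}$ is smooth,
and it satisfies (\ref{ua}).

On $\{j<f<j+3\}$ put $r_{j}=y_{j}/y_{j+3}$. The number $f+v_{a}$ is an integer
congruent to $a$, except possibly where $\frac{3}{4}<r_{j}<\frac{4}{3}$ for some
$j\equiv a$. If $j+1<f<j+3$, then convexity in $c$ gives
$|y_{j}|\geq\frac{3}{2}|y_{j+1}|$ and $|y_{j+4}|\geq\frac{3}{2}|y_{j+3}|$. So
$r_{j}\geq\frac{9}{4}r_{j+1}$. As $\frac{9}{4}>\frac{16}{9}$, the exception
occurs at each point for at most one $a$. Thus two of the three numbers
$f+v_{a}$ are distinct integers, and $\sum_{a}v_{a}^{2}\geq\frac{1}{2}$.

Finally let $f$ be proper. Choose integers $j_{-}<j_{+}$ congruent to $a$ such
that $M\setminus U\subset\{j_{-}+1<f<j_{+}-1\}$. By compactness there is
$\epsilon\in(0,1)$ with $y_{j_{\pm}}<-2\epsilon$ on $\{f=j_{\pm}\mp1\}$. Redefine
$u_{a}$ to be $\Psi(y_{j_{\pm}},-\epsilon)$ between the levels $j_{\pm}$ and
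$j_{\pm}\mp1$, and to be $-\epsilon$ on $\{j_{-}+1\leq f\leq j_{+}-1\}$. The
result is smooth and satisfies (\ref{ua}) on $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum_proof}]
The set $K$ is invariant, so either it is empty or $\T$ is a torus. In both
cases there is a smooth invariant $\chi:M\rightarrow[0,1]$ that is supported in
$U$ and equals $1$ outside a compact set. For $0<\varepsilon\leq\frac{1}{6}$ put
\begin{equation*}
\psi=\varepsilon\chi\sum_{a}e^{u_{a}},\qquad\omega_{1}=\omega+dd^{c}\psi.
\end{equation*}
On the interior of $\{\chi=1\}$, (\ref{ua}) gives
\begin{equation}
\omega_{1}\geq\tfrac{1}{2}\omega+\varepsilon e^{-5}\sum_{a}
\big(\omega+dd^{c}u_{a}+du_{a}\wedge d^{c}u_{a}\big). \label{dominate}
\end{equation}
Choose $\varepsilon$ so small that $\omega_{1}\geq\frac{1}{2}\omega$ on the
remaining compact set. If $f$ is proper, we use the extended functions instead,
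and take $\chi=1$ and $\varepsilon=\frac{1}{6}$. In either case Lemma
\ref{stable} applies with $\delta=\frac{1}{2}$. It is therefore enough to prove
the two conclusions for the pair $(\omega_{1},f_{1})$.

From now on norms, and the objects $B$, $Q=Q_{1}$, $H=H_{1}$, $\cK_{1}$ and
$\cB_{1}$ of Section 1, refer to this pair. The field $X$, the set $Z$ and the
operator $D=d+\iota_{X}$ are unchanged. Consider the $D$-closed even forms
\begin{equation*}
\rho_{a}=D(d^{c}u_{a})=v_{a}+dd^{c}u_{a}.
\end{equation*}
Outside a compact set $K^{\prime}\supset Z$, the forms $\rho_{a}$ and
$d^{c}u_{a}$ have norm at most $C(m,\varepsilon)$ by (\ref{dominate}), and the
scalar part of $\sum\rho_{a}^{2}$ is at least $\frac{1}{2}$. So the invariant odd
form
\begin{equation*}
\Gamma=\Big(\sum_{a}\rho_{a}^{2}\Big)^{-1}\wedge\sum_{a}\rho_{a}\wedge d^{c}u_{a}
\end{equation*}
satisfies $D\Gamma=1$ and $|\Gamma|\leq C(m,\varepsilon)$ on
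$M\setminus K^{\prime}$. The bounded bundle map $G=B^{-1}(\Gamma\wedge\cdot)B$
then satisfies $QG+GQ=1$ there. For $\alpha$ compactly supported in
$M\setminus K^{\prime}$ we obtain
\begin{equation*}
\|\alpha\|^{2}=\langle G\alpha,Q^{\ast}\alpha\rangle+\langle GQ\alpha,\alpha\rangle
\leq C(m,\varepsilon)\,\|\alpha\|\,\langle H\alpha,\alpha\rangle^{1/2}.
\end{equation*}
By the decomposition principle, removing a compact set does not change the
essential spectrum. Hence
$\inf\sigma_{\mathrm{ess}}(H)\geq C(m,\varepsilon)^{-2}>0$. For proper $f$ this
bound depends only on $m$.

It remains to show that $\dim\cK_{1}\leq\dim H^{\ast}(Z)$. We may assume that
$\T$ is a torus, since otherwise $\cK_{1}=0$. Let $\eta\in\cK_{1}$, and suppose
that the $D$-closed form $\alpha=B\eta$ has exact pull-back to $Z$. Let
$\chi_{1}$ be an invariant cut-off that vanishes near $K^{\prime}$ and equals $1$
outside a compact set, and put $\beta=\chi_{1}\Gamma\wedge\alpha$. Then
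$\alpha-D\beta$ has compact support and equals $\alpha$ near $Z$. So it lies in
$D\cC$ by Lemma \ref{local}. Both $\beta$ and $D\beta$ are in $L^{2}$, so by
completeness $D\beta$ lies in the closure of $D\cC$. Thus $\eta\in\cB_{1}$, and
$\eta=0$ by (\ref{kodaira}). Hence $\cK_{1}$ injects into $H^{\ast}(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{shrinker}]
The compact case follows from standard Hodge theory and Theorem \ref{numbers}.
So let $M$ be noncompact. Normalize the soliton by
$\mathrm{Ric}+\Hess f=\frac{1}{2}g$ and $\mathrm{Scal}+|\nabla f|^{2}=f$. Then
$\nabla f$ is real holomorphic. By Cao and Zhou \cite{CZ}, $f$ grows
quadratically with the distance, so it is proper and bounded below. By Sun and
Zhang \cite{SZ}, $M$ is quasi-projective, so its Betti numbers are finite.
Theorems \ref{numbers} and \ref{hodge} give the displayed formulas.

By Li and Zhang \cite{LZ}, the scalar curvature of every complete shrinking
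gradient K\"{a}hler-Ricci soliton is bounded. Hence $|\nabla f|\rightarrow\infty$,
and $\Delta_{f}$ has discrete spectrum by Theorem \ref{spectrum}. In particular
$d$ has closed range, so the unreduced weighted $L^{2}$ cohomology in degree $k$
is isomorphic to $\cH_{f}^{k}$.
\end{proof}

\begin{thebibliography}{MPR}

\bibitem[AN]{AN} S. Agmon and L. Nirenberg, Lower bounds and uniqueness theorems
for solutions of differential equations in a Hilbert space, Comm. Pure Appl.
Math. 20 (1967), 207-229.

\bibitem[AS]{AS} Z. M. Ahmed and D. W. Stroock, A Hodge theory for some
non-compact manifolds, J. Differential Geom. 54 (2000), 177-225.

\bibitem[AJK]{AJK} V. Apostolov, D. Jakobson and G. Kokarev, An extremal
eigenvalue problem in K\"{a}hler geometry, J. Geom. Phys. 91 (2015), 108-116.

\bibitem[BV]{BV} N. Berline and M. Vergne, Z\'{e}ros d'un champ de vecteurs et
classes caract\'{e}ristiques \'{e}quivariantes, Duke Math. J. 50 (1983), 539-549.

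\bibitem[Bu]{Bu} E. L. Bueler, The heat kernel weighted Hodge Laplacian on
noncompact manifolds, Trans. Amer. Math. Soc. 351 (1999), 683-713.

\bibitem[CZ]{CZ} H.-D. Cao and D. Zhou, On complete gradient shrinking Ricci
solitons, J. Differential Geom. 85 (2010), 175-186.

\bibitem[DY]{DY} X. Dai and J. Yan, Witten deformation for noncompact manifolds
with bounded geometry, J. Inst. Math. Jussieu 22 (2023), 643-680.

\bibitem[D]{D} J. Dodziuk, Eigenvalues of the Laplacian on forms, Proc. Amer.
Math. Soc. 85 (1982), 437-443.

\bibitem[F]{F} T. Frankel, Fixed points and torsion on K\"{a}hler manifolds, Ann.
of Math. 70 (1959), 1-8.

\bibitem[H]{H} F. He, Topology of gradient Ricci shrinkers via weighted $L^{2}$
cohomology, arXiv:2605.04476.

\bibitem[K]{K} T. Kato, On the adiabatic theorem of quantum mechanics, J. Phys.
Soc. Japan 5 (1950), 435-439.

\bibitem[Ki]{Ki} C. O. Kiselman, The partial Legendre transformation for
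plurisubharmonic functions, Invent. Math. 49 (1978), 137-148.

\bibitem[LZ]{LZ} Y. Li and J. Zhang, Scalar curvature bounds and tangent cones
for K\"{a}hler-Ricci shrinkers, arXiv:2610.05643.

\bibitem[MQ]{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes, and
equivariant differential forms, Topology 25 (1986), 85-110.

\bibitem[MaW]{MaW} V. Mathai and S. Wu, Equivariant holomorphic Morse
inequalities I: a heat kernel proof, J. Differential Geom. 46 (1997), 78-98.

\bibitem[MPR]{MPR} R. Mazzeo, \'{A}. Pelayo and T. Ratiu, $L^{2}$-cohomology and
complete Hamiltonian manifolds, J. Geom. Phys. 87 (2015), 305-313.

\bibitem[MW]{MW} O. Munteanu and J. Wang, K\"{a}hler manifolds with real
holomorphic vector fields, Math. Ann. 363 (2015), 893-911; arXiv:1501.00940.

\bibitem[SZ]{SZ} S. Sun and J. Zhang, K\"{a}hler-Ricci shrinkers and Fano
fibrations, arXiv:2410.09661.

\bibitem[W1]{W1} E. Witten, Supersymmetry and Morse theory, J. Differential
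Geom. 17 (1982), 661-692.

\bibitem[W2]{W2} E. Witten, Holomorphic Morse inequalities, in Algebraic and
differential topology -- global differential geometry, Teubner-Texte Math. 70,
Teubner, Leipzig, 1984, 318-333.

\end{thebibliography}
\end{document}
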